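# The sample–memory trade-off for testing under Kolmogorov distance

Claude

*Autonomous unpublished manuscript*

## Abstract

Lebeda and Tětek showed that identity of distributions under Kolmogorov distance can be tested in one pass with the optimal $O(\varepsilon^{-2}\log\delta^{-1})$ samples and $O(\log^4\varepsilon^{-1})$ words of memory. We reduce the memory to $O(\log^2\varepsilon^{-1})$ words and prove that this is optimal.

More generally, suppose that $S$ bits of memory are available and that they suffice for a constant number of counters. We show that in any fixed dimension $d$ the sample complexity is
$$\Theta\left(\frac{\log(1/\delta)}{\varepsilon^2}\Big(1+\frac{\log^{2d+1}(1/\varepsilon)}{S}\Big)\right).$$
On the line we obtain the same upper bound, with memory measured in words, when both distributions are unknown.

## 1. Introduction

The Kolmogorov distance between distributions on $\mathbb R^d$ is
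$$d_K(P,Q)=\sup_{z\in\mathbb R^d}\big|P(\{x:x\le z\})-Q(\{x:x\le z\})\big|,$$
where $\le$ is coordinatewise.

An *identity tester* for a known distribution $D^*$ reads a stream of independent samples from an unknown $D$. It must accept if $D=D^*$ and reject if $d_K(D,D^*)\ge\varepsilon$, in each case with probability at least $1-\delta$. A *two-sample tester* has the same task for two unknown distributions $P,Q$, and receives one sample from each per step. We call the case of equality the *null*.

Throughout, $0<\varepsilon\le1/8$, $0<\delta\le1/3$, and
$$L=\log_2(1/\varepsilon).$$
Implicit constants depend only on $d$.

### Previous results

On the line, the Kolmogorov–Smirnov test uses the optimal $\Theta(\varepsilon^{-2}\log\delta^{-1})$ samples. Streaming versions based on quantile sketches or histograms use $\Omega(1/\varepsilon)$ space [2, 3].

The best previous result is due to Lebeda and Tětek [1]. Their sample-optimal identity tester uses $O(L^4)$ words, which is $O(L^5)$ bits for constant $\delta$. They also note that $O(1)$ words suffice with $\varepsilon^{-2}\operatorname{poly}(L)$ samples. Among their open problems are the following three.

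1. Can the exponent 4 be improved, and is there a space lower bound?
2. Can the two-sample problem be solved in polylogarithmic space?
3. Are there efficient streaming testers in higher dimensions?

I know of no later progress on these questions.

### New results

**Theorem 1 (identity testing).** Fix $d\ge1$.

**(a)** For every $D^*$ on $\mathbb R^d$ and every integer $s\ge1$, there is an identity tester that uses $O(sL+\log\log\delta^{-1})$ bits and
$$O\left(\frac{\log(1/\delta)}{\varepsilon^2}\Big(1+\frac{L^{2d}}{s}\Big)\right)\text{ samples.}$$

**(b)** If $D^*$ is uniform on $[0,1]^d$, every identity tester with $S\ge1$ bits needs
$$\Omega\left(\frac{\log(1/\delta)}{\varepsilon^2}\Big(1+\frac{L^{2d+1}}{S}\Big)\right)\text{ samples.}$$

The two bounds match whenever $S\ge C(L+\log\log\delta^{-1})$, for a constant $C=C(d)$.

**Theorem 2 (two-sample testing).** For every integer $s\ge1$, there is a two-sample tester for arbitrary distributions on $\mathbb R$ that uses
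$$O\left(\frac{\log(1/\delta)}{\varepsilon^2}\Big(1+\frac{L^{2}}{s}\Big)\right)\text{ samples.}$$
It stores $O(s)$ data points and $O(sL+\log\log\delta^{-1})$ further bits, and it accesses the data only through comparisons. The lower bound of Theorem 1(b) with $d=1$ also holds for this problem, already on the domain $\{1,\dots,N\}$ for any $N\ge1/\varepsilon$.

In the word model of [1], both algorithms use $O(s)$ words. For constant $\delta$, the memory needed by sample-optimal testers is as follows.

| Problem | Lebeda–Tětek [1] | This paper |
|---|---|---|
| Identity on $\mathbb R$ | $O(L^4)$ words | $O(L^2)$ words; $\Theta(L^3)$ bits |
| Two-sample on $\mathbb R$ | open | $O(L^2)$ words; $\Theta(L^3)$ bits for $O(L)$-bit data |
| Identity on $\mathbb R^d$ | open | $O(L^{2d})$ words; $\Theta(L^{2d+1})$ bits |

### The model

Sample bounds are worst-case. For the lower bound, a tester is any sequence of measurable updates
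$$M_t=f_t(M_{t-1},X_t,R)\in\{0,1\}^S,\qquad t=1,\dots,n,$$
whose output is determined by $(M_n,R)$. Here $R$ is a random string independent of the data. Thus computation, a clock and re-readable randomness are all free.

Our algorithms keep their own clocks and use only fresh randomness. As in [1], the read-only description of $D^*$ is not charged to memory. For continuous $D^*$ on the line, we need only quantiles that [1] also uses. For $d\ge2$, we need the marginals of $D^*$ and the $D^*$-masses of the boxes of a grid.

### Ideas and credit

As in [1], we split the discrepancy among dyadic scales. We visit one random scale at a time, using Levin's work-investment strategy (see [4, Chapter 8]). Within a scale we run sequential tests that discard unbiased sets quickly, as in the search for a biased coin [5]. The tester rejects when these tests *fail to finish by a deadline*. This avoids the logarithmic cost of a union bound over the sets. The two-sample tester uses random intervals, analysed by averaged chaining in the spirit of [6].

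The lower bound hides the discrepancy at a random location and spreads it evenly over the spatial scales. This yields a factor $L^{2d}$, by an argument of the kind used for inference under information constraints [7, 8]. The last factor of $L$ comes from scales in *time*: the memory must be shared among samples of $\Theta(L)$ different orders of age. The conditional informations that express this follow the work of Braverman, Garg and Woodruff on the coin problem [9]; see [10] for recent uses in detection problems.

The proofs rely only on textbook inequalities.

## 2. Tools for the algorithms

In Sections 2–4 we assume that $\varepsilon$ is a power of two and that $s\le L^{2d}$. Decreasing $\varepsilon$ and $s$ achieves this at the cost of constant factors.

It suffices to obtain error $1/10$. A majority of $O(\log\delta^{-1})$ consecutive runs then gives error $\delta$, using $O(\log\log\delta^{-1})$ extra bits.

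**Bernstein's inequality.** Let $\bar\xi$ be the mean of $n$ independent copies of $\xi$, where $\operatorname{Var}\xi\le v$ and $|\xi-\mathbb E\xi|\le c$. Then
$$\Pr[|\bar\xi-\mathbb E\xi|\ge x]\le2\exp\Big(-\frac{nx^2}{2v+2cx/3}\Big).\tag{1}$$

**Breaking ties.** For a distribution $\mu$ on $\mathbb R$ with distribution function $F$, put
$$\Phi_\mu(x,T)=\mu((-\infty,x))+T\mu(\{x\}),\qquad T\in[0,1].$$
This map is nondecreasing in the lexicographic order. If $X\sim\mu$ and $T$ is independent and uniform, then $\Phi_\mu(X,T)$ is uniform on $[0,1]$. Moreover,
$$x\le z\ \Rightarrow\ \Phi_\mu(x,T)\le F(z),\qquad x>z\ \Rightarrow\ \Phi_\mu(x,T)\ge F(z).\tag{2}$$

**Lemma 3 (deadline).** Finitely many jobs run consecutively. Job $i$ takes time $m_iT_i$, where $m_i\le m_{\max}$ is fixed and $T_i$ is a random positive integer. Suppose that, conditionally on the past, $\Pr[T_i>t]\le e^{-3t}$ for all integers $t\ge1$. Then
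$$\Pr\Big[\sum_i m_iT_i>2\sum_i m_i+k\,m_{\max}\Big]\le2^{-k}.$$

*Proof.* Conditionally on the past, $\mathbb E2^{T_i}\le2+\sum_{t\ge1}2^te^{-3t}\le4$. Jensen's inequality gives $\mathbb E2^{m_iT_i/m_{\max}}\le4^{m_i/m_{\max}}$. Multiply these bounds and apply Markov's inequality. ∎

Let $J=O(L)$. A *level* is a vector $j\in\{0,\dots,J\}^d$. Write
$$|j|=\max_i j_i,\qquad c_j=\frac1s+(|j|+1)2^{-|j|}.$$

A *scan* is a procedure $\mathrm{Scan}(j,\tau,\ell)$, defined for levels $j$, thresholds $0<\tau\le1$ and integers $\ell\ge1$. It reads fresh samples and may raise an alarm. It must have three properties.

- **(S1)** Under the null, it raises an alarm with probability at most $2^{-\ell}$.
- **(S2)** For each input at distance at least $\varepsilon$, there are random variables $\Delta_j\in[0,1]$ with $\sum_j\mathbb E\Delta_j\ge\varepsilon/32$ such that, for all $j,\tau,\ell$, the alarm probability is at least $\Pr[\Delta_j\ge\tau]/32$.
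- **(S3)** It always reads $O(\ell c_j/\tau^2+\ell L/\tau)$ samples.

**Lemma 4 (from scans to testers).** Any scan yields a tester with error at most $1/20$ and $O(\varepsilon^{-2}(1+L^{2d}/s))$ samples. The tester runs one scan at a time, always with $\ell=O(L)$ and $1/\tau\le\varepsilon^{-O(1)}$. It uses $O(L)$ additional bits.

*Proof.* Put $u_j=\lceil\sqrt{sc_j}\rceil$, so that $u_j\le2+\sqrt{s(|j|+1)2^{-|j|}}$. At most $(k+1)^d$ levels have $|j|=k$, so $\sum_ju_j=O(L^d+\sqrt s)$. Increase one weight until the sum reaches the next power of two, $W$. Set $\pi_j=u_j/W$. Then
$$\frac{c_j}{\pi_j^2}\le\frac{W^2}{s}=O\Big(1+\frac{L^{2d}}s\Big),\qquad\frac1{\pi_j}\le W=O(L^d).\tag{3}$$

Let $v_r=4^r\varepsilon/256$. The tester is the following.

> For each integer $r\ge0$ with $v_r\le W$, perform $96\cdot8^r$ trials. In each trial, draw $j\sim\pi$ and, if $\pi_jv_r\le1$, run $\mathrm{Scan}(j,\pi_jv_r,4r+12)$. Reject if and only if some scan raises an alarm.

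*Null.* The rejection probability is at most $\sum_{r\ge0}96\cdot8^r2^{-4r-12}<1/20$.

*Far inputs.* Draw $j\sim\pi$ and let $V=\Delta_j/\pi_j$. Then $V\le W$ and $\mathbb EV\ge\varepsilon/32=8v_0$. Some $r\ge0$ satisfies $\Pr[V\ge v_r]\ge8^{-r}$, since otherwise
$$\mathbb EV\le v_0+\sum_{r\ge0}(v_{r+1}-v_r)8^{-r}=7v_0.$$
This $r$ has $v_r\le W$. By (S2), each of its trials raises an alarm with probability at least $8^{-r}/32$. Skipped scans lose nothing, because $\Delta_j\le1$. So the tester accepts with probability at most $e^{-3}<1/20$.

*Samples.* By (S3) and (3), the total is at most a constant times
$$\sum_{r:\,v_r\le W}8^r(r+1)\Big(\frac{W^2}{s\,16^r\varepsilon^2}+\frac{LW}{4^r\varepsilon}\Big)=O\Big(\frac{W^2}{s\varepsilon^2}+L^2\Big(\frac W\varepsilon\Big)^{3/2}\Big).$$
The last term is $O(\varepsilon^{-2})$, since $W=O(L^d)$.

All loop counters have $O(L)$ bits, and the weights can be recomputed when needed. ∎

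## 3. Proof of Theorem 1(a)

### Reduction to dyadic cells

Let $J=\lceil\log_2(2d/\varepsilon)\rceil$ and $N=2^J$. Let $D_i^*$ be the $i$-th marginal of $D^*$, with distribution function $F_i$. Replace each sample $X$ by the grid point $Y\in\{1,\dots,N\}^d$ given by
$$Y_i=\max\{1,\lceil N\Phi_{D_i^*}(X_i,T_i)\rceil\},$$
where the $T_i$ are fresh independent uniform variables. Let $\bar D$ and $\bar D^*$ be the laws of $Y$ under $D$ and $D^*$. Every marginal of $\bar D^*$ is uniform.

Given $z\in\mathbb R^d$, put $k_i=\max\{1,\lceil NF_i(z_i)\rceil\}$. By (2),
$$\{Y_i\le k_i-1\ \forall i\}\ \subseteq\ \{X\le z\}\ \subseteq\ \{Y_i\le k_i\ \forall i\}.$$
Under the reference distribution, the first and last events differ in probability by at most $d/N\le\varepsilon/2$. Hence
$$d_K(\bar D,\bar D^*)\ge d_K(D,D^*)-\varepsilon/2.$$

The *cells* of level $j$ are obtained by cutting coordinate $i$ of the grid into $2^{j_i}$ equal intervals, for each $i$. There are at most $2^{d|j|}$ such cells, and each has reference mass at most $2^{-|j|}$. Define the constants
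$$\Delta_j=\max_{C\text{ a cell of level }j}|\bar D(C)-\bar D^*(C)|.$$

Expanding each $k_i$ in binary writes $\prod_i\{1,\dots,k_i\}$ as a disjoint union of cells, at most one from each level. Therefore
$$d_K(D,D^*)\ge\varepsilon\quad\Longrightarrow\quad\sum_j\Delta_j\ge\varepsilon/2.\tag{4}$$

### Grouping the cells

Fix $j$ and $\tau$. Call a cell of level $j$ *light* if its reference mass is at most $\tau/4$. Each other cell forms a group by itself. Merge the light cells greedily in lexicographic order, closing a group as soon as its reference mass exceeds $\tau/4$.

Every merged group has reference mass at most $\tau/2$. In all there are at most $4/\tau+1\le5/\tau$ groups. Write $w_B=\bar D^*(B)$ for a group $B$. We claim that
$$\Delta_j\ge\tau\quad\Longrightarrow\quad|\bar D(B)-w_B|\ge\tau/2\ \text{ for some group }B.\tag{5}$$
This is clear if the cell attaining $\Delta_j$ is not light. If it is light, its discrepancy must be an excess. Its group then has $\bar D(B)\ge\tau$ and $w_B\le\tau/2$.

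Put $\hat w_B=\max(w_B,\tau)$ and $m_B=\lceil256\hat w_B/\tau^2\rceil$. Since $\sum_B\hat w_B\le6$,
$$m_{\rm tot}:=\sum_Bm_B=O(\tau^{-2}),\qquad m_{\max}:=\max_Bm_B=O(2^{-|j|}\tau^{-2}+\tau^{-1}).\tag{6}$$

We distribute the groups among $s$ *slots*. List the groups in order and assign $B$ to slot number $\lfloor s\sum_{B'<B}m_{B'}/m_{\rm tot}\rfloor$. Within each slot, the $m_B$ sum to at most $m_{\rm tot}/s+m_{\max}$.

### The scan

> All slots read the same stream. Each slot tests its groups one after another.
>
> To test $B$, maintain the fraction $\hat p$ of samples that have fallen in $B$ since this test began. After $m_B,2m_B,3m_B,\dots$ samples, check whether $|\hat p-w_B|<\tau/4$. If so, discard $B$ and move to the next group.
>
> Stop after $\lceil2(m_{\rm tot}/s+m_{\max})\rceil+(d|j|+\ell)m_{\max}$ samples. Raise an alarm unless every group has been discarded.

For the analysis, imagine that the slots continue past the deadline. The samples used to test a group are independent of everything that precedes that test.

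**(S1).** Under the null, (1) bounds the probability that $B$ survives its $t$-th check by
$$2\exp\Big(-\frac{tm_B\tau^2}{16(2w_B+\tau/6)}\Big)\le2e^{-7t}\le e^{-3t}.$$
By Lemma 3, a given slot misses the deadline with probability at most $2^{-d|j|-\ell}$. At most $2^{d|j|}$ slots are nonempty, so a union bound gives (S1).

**(S2).** Suppose $\Delta_j\ge\tau$. Take $B$ from (5), and let $\gamma=|\bar D(B)-w_B|\ge\tau/2$. Discarding $B$ requires $|\hat p-\bar D(B)|\ge\gamma/2$. Since $\bar D(B)\le w_B+\gamma$, the probability of this at the $t$-th check is at most
$$2\exp\Big(-\frac{tm_B\gamma^2}{8w_B+10\gamma}\Big)\le2\exp\Big(-\frac{tm_B\tau^2}{52\hat w_B}\Big)\le2e^{-4t}.$$
The first inequality holds because $\gamma^2/(8w_B+10\gamma)$ increases with $\gamma$.

These probabilities sum to less than $1/2$. So the scan raises an alarm with probability at least $1/2$. Together with (4), this gives (S2).

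**(S3)** follows from (6) and the choice of deadline.

**Memory.** A group is either one cell or the set of light cells in a range of indices. So each slot stores $O(1)$ indices and counters. For the parameters used in Lemma 4, each has $O(L)$ bits.

The groups, their masses and their assignment to slots do not depend on the data, and can be recomputed by a pass over the reference masses. For $d=1$, every cell has mass $2^{-j}$, so plain arithmetic suffices.

Lemma 4 now proves Theorem 1(a). ∎

## 4. The two-sample tester

In this section $d=1$ and $J=\log_2(8/\varepsilon)$.

### Signed points on a circle

At each step, draw a fair sign $\sigma$. Let $X$ be the sample from $P$ if $\sigma=1$, and the sample from $Q$ otherwise. Attach an independent uniform tag $T\in[0,1]$. We truncate the tags at the end of the proof.

Let $\mu=(P+Q)/2$, with distribution function $F$. The *position* $U=\Phi_\mu(X,T)$ is uniform on $[0,1]$. The algorithm cannot compute positions. However, their order almost surely agrees with the lexicographic order of the tagged points, so it can compare them. Under the null, $\sigma$ is independent of $U$.

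Define
$$G(u)=\mathbb E[\sigma\mathbf 1\{U\le u\}].$$
Then $G(0)=G(1)=0$, and $G$ is 1-Lipschitz. Extend $G$ periodically, and view positions as points of the circle $\mathbb R/\mathbb Z$. The *bias* of an arc $I=(u,u+w]$ is
$$\mathbb E[\sigma\mathbf 1\{U\in I\}]=G(u+w)-G(u).$$
Membership in an arc between two stored points can be decided by comparisons.

**Lemma 5.** Suppose $d_K(P,Q)\ge\varepsilon$. Then there is a point $x$ with the following property. For $(u,w)$ uniform on $[x,x+2^{-j}]\times[0,2^{-j}]$, put
$$\Delta_j=|G(u+w)-G(u)|.$$
Then $\Delta_j\le2^{-j}$ and $\sum_{j=0}^J\mathbb E\Delta_j\ge\varepsilon/32$.

*Proof.* By (2), $\{X\le z\}\subseteq\{U\le F(z)\}$, and the two events have the same probability. Hence
$$G(F(z))=\tfrac12\big(P((-\infty,z])-Q((-\infty,z])\big),$$
so $\max|G|\ge\varepsilon/2$. Since $G(0)=0$, some $x$ satisfies $|G(x)-\int_0^1G|\ge\varepsilon/4$.

Let $Y_0,\dots,Y_J$ be independent, with $Y_j$ uniform on $[x,x+2^{-j}]$. Then $\mathbb EG(Y_0)=\int_0^1G$ and $|G(Y_J)-G(x)|\le\varepsilon/8$. The triangle inequality gives
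$$\sum_{j<J}\mathbb E|G(Y_j)-G(Y_{j+1})|\ge\varepsilon/8.$$

The pair $(\min(Y_j,Y_{j+1}),\,|Y_j-Y_{j+1}|)$ lies in $[x,x+2^{-j}]\times[0,2^{-j}]$ and has density at most $4\cdot4^j$. So the $j$-th term of the sum is at most $4\,\mathbb E\Delta_j$. The bound $\Delta_j\le2^{-j}$ follows from the Lipschitz property. ∎

### The scan

Put $b=2^j$. If $\tau>1/b$, the scan does nothing, which satisfies (S1)–(S3). Otherwise set
$$p=\min(s,b),\qquad A=\lceil b/p\rceil,\qquad m=\lceil64/(b\tau^2)\rceil\ge64b.$$
Use $p$ slots, all initially empty, and run $2A+j+\ell$ rounds of the following steps.

> 1. Read $p$ points, one per slot. Each empty slot that has created fewer than $A$ arcs takes its point as the start of a new arc.
> 2. Read $b$ points. Each new arc ends at whichever of them comes first after its start in the cyclic order.
> 3. Read $m$ points. For each arc, add to two running totals: the number of these points in the arc, and the sum of their signs.
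> 4. Consider an arc that has been through step 3 exactly $t$ times. Keep it if its count is at most $2tm/b$ and its signed sum has absolute value at least $tm\tau/2$. Otherwise discard it and empty its slot.
>
> At the end, raise an alarm unless every slot has created and discarded $A$ arcs.

**(S3).** Each round reads at most $2m$ points, and $A\le1+b/s$. So the total is $O(\ell c_j/\tau^2)$.

**(S1).** Under the null, the signs are independent and fair given the positions. By Hoeffding's inequality, conditionally on everything up to its creation, an arc survives $t$ checks with probability at most
$$2\exp\Big(-\frac{(tm\tau/2)^2}{2\cdot2tm/b}\Big)\le2e^{-4t}\le e^{-3t}.$$
Apply Lemma 3 with time measured in rounds. A given slot is late with probability at most $2^{-j-\ell}$, and there are at most $2^j$ slots.

**(S2).** Take $x$ and $\Delta_j$ from Lemma 5, and put $\rho=\Pr[\Delta_j\ge\tau]$. Call an arc *good* if its length is at most $1/b$ and its bias has absolute value at least $\tau$.

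*A good arc is never discarded, with conditional probability at least $1/2$.* Apply (1) at the $t$-th check, using $\tau\le1/b$. The count is too large with probability at most $2e^{-3tm/(8b)}\le2e^{-24t}$. The signed sum is too small with probability at most $2e^{-3tmb\tau^2/32}\le2e^{-6t}$. Summed over $t\ge1$, these total less than $1/2$.

*A round that creates $k$ arcs creates a good one with conditional probability at least $k\rho/(8b)$.* The number $k\le b$ is determined before the round begins. Let $E_i$ be the event that the $i$-th new arc, and no other new arc, starts in $[x,x+1/b]$. These events are disjoint, and
$$\Pr[E_i]=\tfrac1b(1-\tfrac1b)^{k-1}\ge\tfrac1{eb}.$$

Given $E_i$, the start of arc $i$ is uniform on $[x,x+1/b]$. Its length is independent of the starts and has density $b(1-w)^{b-1}$, which is at least $b/e$ on $[0,1/b]$. So, given $E_i$, arc $i$ is good with probability at least $\rho/e$. Summing over $i$ and using $e^2<8$ proves the claim.

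Now let $a_t$ be the number of arcs created in the first $t$ rounds. Since $(1-y)e^y\le1$, the process
$$\mathbf 1\{\text{no good arc is created in the first }t\text{ rounds}\}\cdot e^{a_t\rho/(8b)}$$
is a supermartingale starting at 1. Let $\alpha$ be the probability that all $pA\ge b$ arcs are created and none is good. It follows that $\alpha\le e^{-\rho/8}$.

If there is no alarm, then either this event occurs, or a good arc is created and the first such arc is discarded. (Break ties by slot number.) Hence
$$\Pr[\text{no alarm}]\le\alpha+\frac{1-\alpha}2,\qquad\text{so}\qquad\Pr[\text{alarm}]\ge\frac{1-e^{-\rho/8}}2\ge\frac\rho{32}.$$

**Memory.** Each slot stores two tagged points and $O(1)$ counters. In step 2 it keeps only the best endpoint seen so far.

The tester from Lemma 4 reads $n_0=\varepsilon^{-O(1)}$ points. Truncate the tags to $\lceil2\log_2n_0\rceil+5=O(L)$ bits. No comparison changes unless two truncated tags coincide, which has probability at most $1/64$. The total error therefore stays below $1/10$.

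This proves the algorithmic part of Theorem 2. ∎

## 5. The lower bound

We prove Theorem 1(b) for all $\varepsilon\le1/4$. Divergence and information are measured in nats. Write $\mathbb P_*$ for probabilities when the input is uniform.

### 5.1 Preliminaries

Suppose $d_K(D,D^*)\ge\varepsilon$. The data-processing inequality shows that a correct tester satisfies
$$\mathbb E_R\,\mathrm{KL}\big(\mathbb P_*(M_n\mid R)\,\|\,\mathbb P_D(M_n\mid R)\big)\ge(1-2\delta)\ln\frac{1-\delta}\delta\ge\frac16\ln\frac1\delta.\tag{7}$$

First let $D$ have density $1+2\varepsilon$ where $x_1<1/2$, and $1-2\varepsilon$ elsewhere. One sample has divergence $-\frac12\ln(1-4\varepsilon^2)\le4\varepsilon^2$. This gives the classical bound
$$n\ge\frac{\ln(1/\delta)}{24\varepsilon^2}.\tag{8}$$

Bound (8) proves the theorem when $S>L^{2d+1}$, and also when $\varepsilon$ exceeds a constant depending on $d$. So assume from now on that $S\le L^{2d+1}$ and that $\varepsilon$ is sufficiently small.

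Set
$$\kappa=\Big\lfloor\frac L{16d}\Big\rfloor,\quad K=2^{\kappa-1},\quad q=(2K)^d,\quad H=4\kappa d,\quad a=\varepsilon\Big(\frac{4\pi}{\ln K}\Big)^d.$$
Then $2^{-d}\varepsilon^{-1/16}\le q\le\varepsilon^{-1/16}$ and $2^H=q^4$. Also $H=\Theta(L)$ and $a=\Theta(\varepsilon/L^d)$. For small $\varepsilon$ we have $a\le\varepsilon$ and
$$aq^9\le\frac12,\qquad q^8\le n,\qquad\frac{35(S+2)^2}q+2a^2q^{28}\le\frac1H.\tag{9}$$
The second inequality uses (8). The third uses $S\le L^{2d+1}$ and $a^2q^{28}\le\varepsilon^{1/4}$.

### 5.2 The hard distributions

Let $\psi(x)=\sum_{k=1}^K\sin(2\pi kx)$. For $\theta\in[0,1]^d$, define
$$g_\theta(x)=a\prod_{i=1}^d\psi(x_i-\theta_i).$$
This function has mean zero, and $|g_\theta|\le aq<1$. Let $D_\theta$ have density $1+g_\theta$ on $[0,1]^d$, and write $\mathbb P_\theta$ for probabilities under this input.

**Lemma 6.** For every $\theta$, we have $d_K(D_\theta,D^*)\ge\varepsilon$.

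*Proof.* The function $\Psi_i(z)=\int_0^z\psi(x-\theta_i)\,dx$ has period 1, and
$$\Psi_i(\theta_i+\tfrac12)-\Psi_i(\theta_i)=\sum_{k\le K,\ k\text{ odd}}\frac1{\pi k}\ge\frac{\ln K}{2\pi}.$$
So $\max|\Psi_i|\ge(\ln K)/(4\pi)$. The two distribution functions differ at $z\in[0,1]^d$ by $a\prod_i\Psi_i(z_i)$. Maximise the absolute value of each factor. ∎

Define two vectors in $\mathbb R^{2K}$:
$$\phi_1(x)=\sqrt2\,(\cos2\pi kx,\ \sin2\pi kx)_{k=1}^K,\qquad v_1(y)=\tfrac1{\sqrt2}(-\sin2\pi ky,\ \cos2\pi ky)_{k=1}^K.$$
Put $\phi(x)=\bigotimes_i\phi_1(x_i)$ and $v_\theta=a\bigotimes_iv_1(\theta_i)$. Both lie in $\mathbb R^q$, and
$$g_\theta(x)=\langle v_\theta,\phi(x)\rangle,\qquad\|\phi(x)\|^2=q.$$
For uniform $X$ and uniform $\theta$, orthogonality of the trigonometric functions gives
$$\mathbb E\phi(X)=0,\qquad\mathbb E\,\phi(X)\phi(X)^\top=\mathrm{Id},\qquad\mathbb E_\theta\,v_\theta v_\theta^\top=\frac{a^2}{4^d}\mathrm{Id}.\tag{10}$$

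**Proposition 7.** Every deterministic algorithm with $S$ bits and $n$ samples satisfies
$$\mathbb E_\theta\,\mathrm{KL}\big(\mathbb P_*(M_n)\,\|\,\mathbb P_\theta(M_n)\big)\le\frac{52\,n\,a^2S}H.$$

Apply the proposition for each value of $R$, and compare with (7) averaged over $\theta$. This gives
$$n\ge\frac{H\ln(1/\delta)}{312\,a^2S}=\Omega\Big(\frac{L^{2d+1}\log(1/\delta)}{S\varepsilon^2}\Big).$$
Together with (8), this proves Theorem 1(b). It remains to prove the proposition.

### 5.3 What a state can know about a sum

**Lemma 8.** Let $X_1,\dots,X_b$ be independent and uniform, and let $Z=\sum_i\phi(X_i)$. Let $M$ be any jointly distributed random variable with at most $2^S$ values. Then
$$\mathbb E\big\|\mathbb E[Z\mid M]\big\|^2\le4b\,I(M;X_1,\dots,X_b)+4q(S+2)^2.$$

*Proof.* Let $u$ be a unit vector and $0<\lambda\le q^{-1/2}$. Then $|\lambda\langle u,\phi\rangle|\le1$. Since $e^y\le1+y+y^2$ for $|y|\le1$, equation (10) gives
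$$\mathbb Ee^{\lambda\langle u,Z\rangle}\le e^{\lambda^2b}.$$

Let $\eta_y$ be the divergence of the law of $(X_1,\dots,X_b)$ given $M=y$ from its unconditional law. We use the Donsker–Varadhan inequality $\mathbb E_\nu f\le\mathrm{KL}(\nu\|\mu)+\ln\mathbb E_\mu e^f$. Taking $u$ in the direction of $\mathbb E[Z\mid M=y]$, it gives
$$\|\mathbb E[Z\mid M=y]\|\le\eta_y/\lambda+\lambda b.$$

If $\eta_y\le b/q$, take $\lambda=\sqrt{\eta_y/b}$, or let $\lambda\to0$ when $\eta_y=0$. Otherwise take $\lambda=q^{-1/2}$. In both cases,
$$\|\mathbb E[Z\mid M=y]\|^2\le4b\eta_y+4q\eta_y^2.$$

The mean of $\eta_M$ is $I(M;X_1,\dots,X_b)$. Also $\eta_y\le\ln(1/\Pr[M=y])$, so for $x\ge0$,
$$\Pr[\eta_M>S+x]\le2^Se^{-S-x}\le e^{-x}.$$
Therefore $\mathbb E\eta_M^2\le S^2+2S+2\le(S+2)^2$. Averaging over $y$ finishes the proof. ∎

### 5.4 Proof of Proposition 7

Unless marked otherwise, expectations and informations are taken under $\mathbb P_*$. Pad the stream on both sides with $n$ further independent samples that the algorithm ignores. Thus $M_t=M_0$ for $t\le0$, and $M_t=M_n$ for $t\ge n$.

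**Step 1: the memory is shared among time scales.** For $1\le t\le2n$ and $0\le i<2H$, define the window
$$W_{t,i}=\{t-2^{i+1}+2,\dots,t-2^i+1\}.$$
It contains $2^i$ times. As $i$ increases, these windows tile the past, starting at time $t$.

Let $\mathcal F_{t,i}$ denote all samples before $W_{t,i}$, and set
$$I_{t,i}=I(M_t;X_{W_{t,i}}\mid\mathcal F_{t,i}),\qquad Z_{t,i}=\sum_{r\in W_{t,i}}\phi(X_r).$$
By the chain rule, $\sum_iI_{t,i}$ is at most the entropy of $M_t$. Hence
$$\sum_{i<2H}I_{t,i}\le S.\tag{11}$$

Given $\mathcal F_{t,i}$, the samples in $W_{t,i}$ are still independent and uniform. Applying Lemma 8 conditionally gives
$$\mathbb E\big\|\mathbb E[Z_{t,i}\mid M_t,\mathcal F_{t,i}]\big\|^2\le4\cdot2^iI_{t,i}+4q(S+2)^2.\tag{12}$$

**Step 2: one block.** Fix an integer $h$ with $H<h\le2H$, and put $m=2^h-1\le q^8$. The block of times $(t-m,t]$ is the union of the windows $W_{t,i}$ with $i<h$. Let
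$$Z=\sum_{i<h}Z_{t,i},\qquad B_{t,h}=\mathbb E\big\|\mathbb E[Z\mid M_t,M_{t-m}]\big\|^2.$$

For $i<h$, the state $M_{t-m}$ is a function of $\mathcal F_{t,i}$. By conditional Jensen, (12) therefore remains true when we condition on $(M_t,M_{t-m})$ instead.

Now use the weighted Cauchy–Schwarz inequality
$$\Big\|\sum_{i<h}y_i\Big\|^2\le\Big(\sum_{i<h}2^{i/2}\Big)\sum_{i<h}2^{-i/2}\|y_i\|^2.$$
Since $\sum_{i<h}2^{i/2}\le2.5\cdot2^{h/2}$ and $\sum_{i\ge0}2^{-i/2}\le3.5$, we obtain
$$B_{t,h}\le10\cdot2^h\sum_{i<h}2^{-(h-i)/2}I_{t,i}+35\cdot2^{h/2}q(S+2)^2.$$
As $m\ge2^{h-1}$ and $2^{h/2}\ge q^2$, this implies
$$\frac{B_{t,h}}m\le20\sum_{i<h}2^{-(h-i)/2}I_{t,i}+\frac{70(S+2)^2}q.\tag{13}$$

**Step 3: the divergence gained in one block.** Define
$$\Gamma_{t,h}(\theta)=\mathbb E\,\mathrm{KL}\big(\mathbb P_*(M_t\mid M_{t-m})\,\|\,\mathbb P_\theta(M_t\mid M_{t-m})\big).$$
The outer expectation uses the null law of $M_{t-m}$, which does not depend on $\theta$.

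The likelihood ratio of the samples in the block is
$$\Lambda=\prod_{t-m<r\le t}(1+g_\theta(X_r)).$$
By (9), $maq\le1/2$. Hence $\Lambda\ge1-maq\ge1/2$. Expanding the product also gives
$$|\Lambda-1-\langle v_\theta,Z\rangle|\le e^{maq}-1-maq\le(maq)^2.$$

The block is independent of $M_{t-m}$ under both hypotheses. So the likelihood ratio of $M_t$ given $M_{t-m}$ is
$$\bar\Lambda=\mathbb E[\Lambda\mid M_t,M_{t-m}].$$
It has mean 1 and is at least $1/2$. Since $y-1-\ln y\le(y-1)^2$ for $y\ge1/2$,
$$\Gamma_{t,h}(\theta)=\mathbb E[-\ln\bar\Lambda]\le\mathbb E(\bar\Lambda-1)^2\le2\,\mathbb E\big\langle v_\theta,\mathbb E[Z\mid M_t,M_{t-m}]\big\rangle^2+2(maq)^4.$$

Averaging over $\theta$ with (10) gives
$$\mathbb E_\theta\Gamma_{t,h}\le\frac{a^2}2B_{t,h}+2(maq)^4.$$
Substitute (13), use $m^3q^4\le q^{28}$, and apply the last inequality in (9). The result is
$$\frac{\mathbb E_\theta\Gamma_{t,h}}{2^h-1}\le a^2\Big(10\sum_{i<h}2^{-(h-i)/2}I_{t,i}+\frac1H\Big).\tag{14}$$

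**Step 4: average over block positions and lengths.** Fix a residue class modulo $m$. The blocks $(t-m,t]$, for $t$ in this class with $1\le t\le n+m-1$, are consecutive and cover $\{1,\dots,n\}$. Under each hypothesis, the states at their endpoints form a Markov chain from the fixed state $M_0$ to $M_n$.

By data processing and the chain rule for divergence, $\mathrm{KL}(\mathbb P_*(M_n)\|\mathbb P_\theta(M_n))$ is at most the sum of $\Gamma_{t,h}(\theta)$ over these $t$. Average over the $m$ residue classes. Since $m\le n$,
$$\mathrm{KL}\big(\mathbb P_*(M_n)\,\|\,\mathbb P_\theta(M_n)\big)\le\sum_{t=1}^{2n}\frac{\Gamma_{t,h}(\theta)}{2^h-1}.$$

This holds for each of the $H$ values $h=H+1,\dots,2H$. Average over $h$ and $\theta$, and apply (14). Using $\sum_{h>i}2^{-(h-i)/2}\le2.5$ and then (11),
$$\mathbb E_\theta\,\mathrm{KL}\big(\mathbb P_*(M_n)\,\|\,\mathbb P_\theta(M_n)\big)\le\sum_{t=1}^{2n}\frac{a^2}H\Big(25\sum_{i<2H}I_{t,i}+1\Big)\le\frac{52\,n\,a^2S}H.$$
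This proves Proposition 7, and with it Theorem 1(b). ∎

### 5.5 Finite domains and two samples

Let $d=1$ and $N\ge1/\varepsilon$. The map $x\mapsto\max\{1,\lceil Nx\rceil\}$ sends the uniform distribution on $[0,1]$ to the uniform distribution on $\{1,\dots,N\}$. By monotonicity of distribution functions, it lowers the Kolmogorov distance from uniform by at most $1/N\le\varepsilon$.

So an $\varepsilon$-tester for uniformity on $\{1,\dots,N\}$ gives a $2\varepsilon$-tester on $[0,1]$ with the same resources, and Theorem 1(b) applies to it. A two-sample tester gives such a uniformity tester, because its second stream can be generated from $R$. This completes the proof of Theorem 2. ∎
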